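# An Extremal Inequality for Long Markov Chains beyond Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade and Jiao proved an entropy-power-type inequality for Markov chains $U-\mathbf X-\mathbf Y-V$ with $\mathbf X,\mathbf Y$ jointly Gaussian. Courtade's strong entropy power inequality extends it to arbitrary $\mathbf X$ in Gaussian noise. We prove a version with no Gaussian hypothesis, valid for sources coupled through a product of totally positive kernels. It yields the best constant in the strong entropy power inequality for smooth log-concave i.i.d. noise, and shows that the Gaussian constant fails for every non-Gaussian noise in this class. We also show that Gaussian extremality does not survive the replacement of entropies by mean-square errors: Gaussian test channels are strictly suboptimal for some vector-Gaussian two-encoder source coding problems.

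## I. Introduction

Logarithms are natural. For a random vector $\mathbf A\in\mathbb R^n$, write $N(\mathbf A)=\frac1{2\pi e}e^{2h(\mathbf A)/n}$, and define $N(\mathbf A|B)$ from $h(\mathbf A|B)$ in the same way.

Call a pair $(\mathbf X,\mathbf Y)\in\mathbb R^n\times\mathbb R^n$ *admissible* if it has finite second moments, finite entropy, and a density
$$
p(\mathbf x,\mathbf y)=f(\mathbf x)\,g(\mathbf y)\exp\sum_{i=1}^n c_i(x_i,y_i). \tag{1}
$$
Here $f,g\ge0$ are arbitrary measurable functions, $c_i\in C^2(\mathbb R^2)$, $\kappa_i\triangleq\partial_x\partial_yc_i\ge 0$, and $\log\kappa_i(X_i,Y_i)$ is integrable. For $n=1$, the sign condition is total positivity of order two. Set
$$
\gamma= N(\mathbf X)\,N(\mathbf Y|\mathbf X)\,\exp\Big(\frac2n\sum_{i=1}^n\mathbb E\log\kappa_i(X_i,Y_i)\Big). \tag{2}
$$

**Theorem 1.** *Let $(\mathbf X,\mathbf Y)$ be admissible, let $U-\mathbf X-\mathbf Y-V$, and put $R=I(\mathbf X,\mathbf Y;U,V)$. Then*
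$$
e^{\frac2n I(\mathbf X;\mathbf Y|U,V)}\ \ge\ 1+\gamma\, e^{-\frac2nR}. \tag{3}
$$
*If the $(X_i,Y_i)$ are independent admissible scalar pairs with constants $\gamma_i$, then moreover*
$$
I(\mathbf X;\mathbf Y|U,V)\ \ge\ \min_{r_i\ge0,\ \sum r_i=R}\ \sum_{i=1}^n\frac12\log\big(1+\gamma_ie^{-2r_i}\big). \tag{4}
$$

For finite $R$, the Markov property gives
$$
R=I(\mathbf X;U)+I(\mathbf Y;V)-I(U;V),
$$
$$
I(\mathbf X;\mathbf Y|U,V)=I(\mathbf X;\mathbf Y)-I(\mathbf Y;U)-I(\mathbf X;V)+I(U;V).
$$
Thus (3) can be written as
$$
e^{-\frac2n(I(\mathbf Y;U)+I(\mathbf X;V))}\ge\gamma e^{-\frac2nI(\mathbf X;\mathbf Y)}\,e^{-\frac2n(I(\mathbf X;U)+I(\mathbf Y;V))}+e^{-\frac2n(I(\mathbf X;\mathbf Y)+I(U;V))}. \tag{5}
$$

Suppose $\mathbf Y=\mathbf X+\mathbf Z$ with $\mathbf X,\mathbf Z$ independent and Gaussian. A linear change of coordinates makes the pairs $(X_i,Y_i)$ independent, and the $\gamma_i$ are then the eigenvalues of $\Sigma_Z^{-1}\Sigma_X$. The coefficient in (5) becomes $|\Sigma_X|^{1/n}/|\Sigma_X+\Sigma_Z|^{1/n}$. This is the main theorem of Courtade and Jiao [1], which extends an inequality of Oohama [3].

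In the Gaussian case, (4) is strictly stronger than (3) whenever $R<\frac12\sum_i\log(\gamma_i/\min_j\gamma_j)$. It is attained for all covariances and all $R$: take $V$ constant, and let $U$ be a coordinatewise Gaussian observation of $\mathbf X$ with informations $r_i$, as in the Gaussian information bottleneck [6]. This special case can also be derived from [1] by known tensorization arguments [2], [5]. The new content of Theorem 1 is that neither the source nor the channel need be Gaussian.

### A. The sharp strong entropy power inequality for log-concave noise

The closest earlier result is Courtade's strong entropy power inequality [2]. It is (6) below for Gaussian $\mathbf Z$, with $\theta=1$. Courtade raised the question of whether it holds for other noise, and suspected that it does not, but gave no counterexample. We determine the best constant.

**Theorem 2.** *Let $\mathbf Z$ have i.i.d. coordinates with density $e^{-\phi}$ and finite Fisher information, where $\phi\in C^2(\mathbb R)$ is convex and $\log\phi''(Z_1)$ is integrable. Put*
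$$
\theta=N(Z_1)^2\,e^{2\mathbb E\log\phi''(Z_1)}.
$$
*Let $\mathbf X$ be independent of $\mathbf Z$, with finite second moments and entropy, and let $\mathbf Y=\mathbf X+\mathbf Z$. If $\mathbf X-\mathbf Y-V$, then*
$$
N(\mathbf Y)\,e^{-\frac2nI(\mathbf X;V)}\ \ge\ \theta\,N(\mathbf X)\,e^{-\frac2nI(\mathbf Y;V)}+N(\mathbf Z). \tag{6}
$$
*For each such $\phi$ and each $n$, the constant $\theta$ cannot be increased. Moreover $\theta\le1$, with equality if and only if $\mathbf Z$ is Gaussian.*

To obtain (6), apply (3) with $U$ constant and $c_i(x,y)=-\phi(y-x)$, so that $\gamma=\theta N(\mathbf X)/N(\mathbf Z)$, and multiply by $N(\mathbf Z)$. The remaining assertions are proved in Appendix A. For example, standard logistic noise has $h(Z_1)=2$ and $\phi''=2e^{-\phi}$, so its best constant is $(e/\pi)^2$.

### B. Vector-Gaussian two-encoder source coding

The inequality of [1] gives a short converse for the scalar quadratic Gaussian two-encoder problem, first solved in [3], [4]. One would like a matrix version that does the same for vector sources. Gaussian Berger–Tung test channels are known to be optimal for vector sources in the one-helper problem [8], and in high-resolution and weak-dependence regimes [9], [10]; see [11] for a recent account. We show that they are not optimal in general.

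Let $(\mathbf X^n,\mathbf Y^n)$ consist of $n$ independent copies of a jointly Gaussian pair $(\mathbf X,\mathbf Y)$. For descriptions satisfying $U-\mathbf X^n-\mathbf Y^n-V$, define
$$
\mathcal C_n(U,V)=\frac1n\Big(2I(\mathbf X^n,\mathbf Y^n;U,V)+\mathsf{mmse}(\mathbf X^n|U,V)+\mathsf{mmse}(\mathbf Y^n|U,V)\Big), \tag{7}
$$
where $\mathsf{mmse}(\mathbf A|B)=\mathbb E\|\mathbf A-\mathbb E[\mathbf A|B]\|^2$. Let $\mathcal C_{\rm G}$ be the infimum of (7) over all $n$ and all such $U,V$ that are jointly Gaussian with the sources.

**Theorem 3.** *There are a nonsingular jointly Gaussian pair $(\mathbf X,\mathbf Y)\in\mathbb R^4\times\mathbb R^4$ and finite-valued $U,V$ with $U-\mathbf X-\mathbf Y-V$ such that $\mathcal C_1(U,V)<\mathcal C_{\rm G}$. Consequently, there are achievable rates $R_x,R_y$ and mean-square distortions $d_x,d_y$ with*
$$
2(R_x+R_y)+d_x+d_y<\mathcal C_{\rm G}.
$$

Thus Gaussian test channels miss the minimum sum rate, even when they act on blocks of any length and are combined with time sharing. Suboptimality was known when the decoder wants a linear function of both sources, such as their difference [12]. Here each source has its own ordinary quadratic distortion. The proof, in Appendix B, perturbs the optimal Gaussian test channels by harmonic polynomials. Polynomial perturbations were used against Gaussian optimality in channel coding by Abbe and Zheng [13].

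Section II proves the scalar form of Theorem 1, Section III passes to vectors, and Section IV records what remains open.

## II. Scalar Setting

Conditioning on $(U,V)$ changes $f$ and $g$ in (1) but leaves the $c_i$ intact. The heart of the matter is therefore a statement with no auxiliary variables.

**Theorem 4.** *Every admissible scalar pair satisfies $e^{2I(X;Y)}\ge1+\gamma$.*

### A. Proof of Theorem 4

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The next lemma is a one-dimensional form of Fathi's symmetrized Talagrand inequality [14]; see also [15]. We include a direct proof, using monotone transport from a Gaussian as in [16].

**Lemma 1.** *Let $A$ have finite entropy and a density that is continuous and positive on an open interval, and zero elsewhere. Let $s_1,s_2$ be nondecreasing and $C^1$ on that interval, with $s_j(A)\in L^2$ and $\log s_j'(A)\in L^1$. Then*
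$$
\operatorname{Cov}(s_1(A),s_2(A))\ge N(A)\exp\big(\mathbb E\log s_1'(A)+\mathbb E\log s_2'(A)\big).
$$
*If equality holds and $s_1$ is the identity, then $A$ is Gaussian.*

*Proof.* Write $A=q(G)$, with $G$ standard normal and $q$ increasing and $C^1$. A change of variables gives $\mathbb E\log q'(G)=\frac12\log N(A)$. With $b_j=s_j\circ q$, Hoeffding's covariance identity reads
$$
\operatorname{Cov}(b_1(G),b_2(G))=\iint k(s,t)\,b_1'(s)b_2'(t)\,ds\,dt,\qquad k(s,t)=\Phi(s\wedge t)-\Phi(s)\Phi(t)>0.
$$
We have $\int k(s,t)\,dt=\operatorname{Cov}(1_{\{G>s\}},G)=\varphi(s)$, so $k$ is a probability density with standard normal marginals. By Jensen's inequality, the integral is at least $\exp(\mathbb E\log b_1'(G)+\mathbb E\log b_2'(G))$, which is the claimed bound.

Equality forces $b_1'(s)b_2'(t)$ to be constant almost everywhere. When $s_1$ is the identity, this makes $q$ affine. ∎

We now prove Theorem 4 when $\kappa>0$ and $f,g$ are continuous and positive on $[-L,L]$ and vanish elsewhere. Appendix C removes these assumptions.

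Let $s=\Phi^{-1}\circ F_Y$, where $F_Y$ is the distribution function of $Y$. Then $G=s(Y)$ is standard normal and $\mathbb E\log s'(Y)=-\frac12\log N(Y)$. Define $m(x)=\mathbb E[G|X=x]$. The conditional densities $p(\cdot|x)$ are bounded by a constant multiple of $p_Y$. We may therefore differentiate under the integral, and obtain
$$
m'(x)=\operatorname{Cov}\big(s(Y),\,\partial_xc(x,Y)\,\big|\,X=x\big).
$$
Both functions in this covariance are increasing in $Y$, and the second has derivative $\kappa(x,\cdot)$. In particular, $m'$ is continuous and positive on $[-L,L]$. Apply Lemma 1 to the conditional law, take logarithms, and average over $x$:
$$
\mathbb E\log m'(X)\ge\log N(Y|X)-\tfrac12\log N(Y)+\mathbb E\log\kappa(X,Y).
$$
A second application of Lemma 1, with $A=X$ and $s_1=s_2=m$, gives
$$
\operatorname{Var}m(X)\ \ge\ \frac{N(X)N(Y|X)^2}{N(Y)}\,e^{2\mathbb E\log\kappa}=\gamma e^{-2I(X;Y)}.
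$$
Finally, entropy power is at most mean-square error, so
$$
e^{-2I(X;Y)}=N(G|X)\le\mathbb E(G-m(X))^2=1-\operatorname{Var}m(X)\le1-\gamma e^{-2I(X;Y)}.
$$
Rearranging proves the theorem. ∎

## III. Vector Setting

### A. Proof of Theorem 1

We condition on the past of $\mathbf X$ and the future of $\mathbf Y$. This device is taken from [5], and its two-letter form appears in [1].

Both claims are trivial if $R=\infty$, so assume $R<\infty$ and write $T=(U,V)$. Then $I(\mathbf X;U)$ and $I(\mathbf Y;V)$ are finite, so the two test channels have densities with respect to $P_U$ and $P_V$. By Bayes' rule, the law of $(\mathbf X,\mathbf Y)$ given $T$ has the form (1) with the same $c_i$.

Every conditional entropy below is finite. Indeed, each is a term in a chain-rule expansion of $h(\mathbf X,\mathbf Y|T)=h(\mathbf X,\mathbf Y)-R$, and the second moments bound all such terms above.

Let $T_i=(T,X_1^{i-1},Y_{i+1}^n)$. Given $T_i$, the remaining coordinates have a density of the form
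$$
\tilde f(x_i,\dots,x_n)\,\tilde g(y_1,\dots,y_i)\,e^{c_i(x_i,y_i)}.
$$
Hence the conditional law of $(X_i,Y_i)$ is almost surely admissible with kernel $c_i$, and $X_{i+1}^n-(X_i,T_i)-Y_i$ is a Markov chain.

Put
$$
\Delta=\sum_{i<j}I(X_i;Y_j|T,X_1^{i-1},Y_{j+1}^n)\ge0.
$$
Summing first over $j$, or first over $i$, gives the Csiszár sum identity
$$
\Delta=\sum_iI(X_i;Y_{i+1}^n|T,X_1^{i-1})=\sum_iI(Y_i;X_1^{i-1}|T,Y_{i+1}^n).
$$
Together with the chain rule and the Markov chain just noted, this yields
$$
\begin{aligned}
h(\mathbf X|T)&=\sum_ih(X_i|T_i)+\Delta,\\
h(\mathbf Y|T)&=\sum_ih(Y_i|T_i)+\Delta,\\
h(\mathbf Y|\mathbf X,T)&=\sum_ih(Y_i|X_i,T_i).
\end{aligned}
$$
Define $s_i=h(X_i,Y_i|T_i)+\mathbb E\log\kappa_i-\log(2\pi e)$. Then
$$
I(\mathbf X;\mathbf Y|T)=\sum_iI(X_i;Y_i|T_i)+\Delta,\qquad \sum_is_i+\Delta=\frac n2\log\gamma-R. \tag{8}
$$

The function $\psi(s)=\frac12\log(1+e^{2s})$ is convex and 1-Lipschitz. Theorem 4 and Jensen's inequality give $I(X_i;Y_i|T_i)\ge\psi(s_i)$. Therefore, for any $\Delta_i\ge0$ with sum $\Delta$,
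$$
I(\mathbf X;\mathbf Y|T)\ge\sum_i\psi(s_i+\Delta_i). \tag{9}
$$
By convexity and (8), the right side is at least $n\psi(\frac12\log\gamma-R/n)$. This proves (3).

If the pairs are independent, the numbers $r_i'=\frac12\log\gamma_i-s_i=I(X_i,Y_i;T_i)$ are nonnegative and have sum $R+\Delta$. We can thus choose $\Delta_i\in[0,r_i']$ in (9). Setting $r_i=r_i'-\Delta_i$ proves (4). ∎

**Remark.** One might hope to allow any kernel $c(\mathbf x,\mathbf y)$ whose mixed Hessian $c_{\mathbf{xy}}$ has positive determinant, with $\log\det c_{\mathbf{xy}}$ replacing $\sum_i\log\kappa_i$ in (2). This is false already for $n=2$.

To see this, tilt the standard Gaussian on $\mathbb R^4$ by $e^{\tau k}$, where $k=\mathbf x\cdot\mathbf y+\epsilon u$, $u\in C_c^\infty$, and $\epsilon$ is small. The mutual information is at most $\frac{\tau^2}2\mathbb Ek^2+o(\tau^2)$, with expectations under the standard Gaussian. Letting $\tau\to0$, the proposed inequality would give $\frac12\mathbb Ek^2\ge\exp\mathbb E\log\det k_{\mathbf{xy}}$.

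The two sides agree to first order in $\epsilon$, by Gaussian integration by parts. The second order then gives $\mathbb Eu^2+\mathbb E\operatorname{Tr}(u_{\mathbf{xy}}^2)\ge0$, which extends to polynomials by cutoff. But for
$$
u=(x_1^2-1)(y_2^2-1)+(x_2^2-1)(y_1^2-1)-2x_1x_2y_1y_2,
$$
the two terms are $12$ and $-24$.

## IV. Closing Remarks

The inequalities of [1] and [2] follow from total positivity and a product kernel, and Gaussianity only fixes the constant. Two questions remain. We have not determined the best constant in (6) for general log-concave noise with dependent coordinates. Nor have we found the rate region for the source in Theorem 3. We prove a strict gap without estimating its size, and the Berger–Tung bound with unrestricted test channels might still be tight.

## Appendix A: Proof of Theorem 2

It remains to prove the assertions about $\theta$. Write $Z=Z_1$ and $S=\phi'(Z)$, so that $\mathbb ES=0$ and $J=\mathbb ES^2$ is the Fisher information. Since $\phi''>0$ almost everywhere, a change of variables gives $\theta=N(Z)N(S)$.

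Integration by parts and Lemma 1 give $1=\operatorname{Cov}(Z,S)\ge\sqrt\theta$, with equality only for Gaussian $Z$. Gaussian $Z$ clearly has $\theta=1$. This bound is the inverse logarithmic Sobolev inequality of [7].

Suppose now that (6) holds with $\theta'>0$ in place of $\theta$. By taking independent copies of $(X,Y,V)$, we may assume $n=1$. Then
$$
e^{2I(X;Y)-2I(X;V)}-1\ \ge\ \theta'\,\frac{N(X)}{N(Z)}\,e^{-2I(Y;V)}. \tag{10}
$$
Take $X\sim\mathcal N(0,\sigma^2)$ and $V=s(Y)+\tau G$. Here $G$ is an independent standard normal, and $s(y)=\phi'(\max\{-L,\min\{y,L\}\})$ is bounded and Lipschitz. We have
$$
e^{-2I(Y;V)}=\frac{\tau^2}{N(V)},\qquad 2I(X;Y)\le\sigma^2J,\qquad 2I(X;V)\ge\operatorname{Corr}(X,V)^2=\frac{\sigma^2(\mathbb Es'(Y))^2}{\operatorname{Var}V}.
$$
The second relation follows from de Bruijn's identity, since convolution decreases Fisher information. The third uses linear estimation of the Gaussian $X$ from $V$, and Gaussian integration by parts.

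Divide (10) by $\sigma^2$, let $\sigma\to0$, and then let $L\to\infty$. In these limits,
$$
\mathbb Es'(Y)\to\mathbb Es'(Z)=\mathbb E[s(Z)S]\to J,
$$
and $V\to S+\tau G$ in $L^2$. Entropy is upper semicontinuous under $L^2$ convergence, because relative entropy with respect to a Gaussian is lower semicontinuous. Hence
$$
\tau^2\ \ge\ J-\frac{J^2}{J+\tau^2}\ \ge\ \frac{\theta'\tau^2}{N(Z)N(S+\tau G)}.
$$
Letting $\tau\to0$ and using semicontinuity again gives $\theta'\le N(Z)N(S)=\theta$. ∎

## Appendix B: Proof of Theorem 3

We first build sources with a common component and identify their optimal Gaussian descriptions. We then improve on those descriptions, and finally make the sources nonsingular.

Identify $\mathbb C$ with $\mathbb R^2$, and complex matrices with the corresponding real linear maps. Covariances, traces and determinants are the real ones. Thus a centered Gaussian $W$ with Hermitian covariance $\Sigma$ is circularly symmetric, and $\mathbb E[WW^*]=2\Sigma$.

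**The source.** Put $r=0.8+0.5i$, so that $|r|<1$, and
$$
\Omega=\begin{pmatrix}1&r\\ \bar r&1\end{pmatrix},\qquad \Omega-\tfrac1{10}\Omega^2=\begin{pmatrix}\ell&\omega\\ \bar\omega&\ell\end{pmatrix},\qquad \ell=0.811,\quad\omega=0.64+0.4i.
$$
Index the coordinates of $\mathbb C^3$ by $0,1,2$. For small $\delta>0$ and $0<t\le\delta$, define
$$
K=1\oplus\Omega,\qquad \Gamma=\begin{pmatrix}\ell\delta^2&-\ell\delta&-\ell\delta\\-\ell\delta&\ell&\omega\\-\ell\delta&\bar\omega&\ell\end{pmatrix},\qquad M=K^{-1}-K^{-1}\Gamma K^{-1},
$$
$$
a_1=(1,\delta,0)^T,\qquad a_2=(1,0,\delta)^T,\qquad P_*=t(a_1a_1^*+a_2a_2^*),\qquad\Sigma^{-1}=K^{-1}-P_*.
$$
The lower $2\times2$ block of $M$ is exactly $\frac1{10}I$, and $M=\operatorname{diag}(1,\frac1{10},\frac1{10})+O(\delta)$. Splitting $M_{00}$ in half, we write $M=M_x+M_y$. Here $M_x$ is supported and positive definite on coordinates $\{0,1\}$, and $M_y$ on coordinates $\{0,2\}$.

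Let $W\sim\mathcal N(0,\Sigma)$ and
$$
\mathbf X=M_x^{1/2}(W_0,W_1)^T,\qquad \mathbf Y=M_y^{1/2}(W_0,W_2)^T.
$$
The sum of the two errors in (7) is then the $M$-weighted error in estimating $W$.

Put $S_j=a_j^*W$ and $U_j=S_j+t^{-1/2}G_j$, with $G_1,G_2$ independent standard normals in $\mathbb R^2$. Then $U_1-\mathbf X-\mathbf Y-U_2$, and the covariance of $W$ given $(U_1,U_2)$ is $K$. Let $\mathcal C_*=\mathcal C_1(U_1,U_2)$.

**Lemma 2.** *For all sufficiently small $\delta$ and all $t\in(0,\delta]$, this source has $\mathcal C_{\rm G}=\mathcal C_*$.*

*Proof.* Fix $n$ and tensor all the matrices above with $I_n$. Implied constants are independent of $n$, $t$ and $\delta$.

Gaussian descriptions of finite cost are equivalent to linear observations in independent standard noise. They give $W^n$ the conditional precision matrix $J=\Sigma^{-1}+P$, where $P=A+B$. Here $A,B$ are arbitrary real positive semidefinite matrices supported on the blocks $\{0,1\}$ and $\{0,2\}$, respectively. The cost satisfies
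$$
n\,\mathcal C_n=\log\det(\Sigma J)+\operatorname{Tr}(MJ^{-1}).
$$
This is coercive in $(A,B)$, so it has a minimizer, which we fix.

*The minimizer is small.* Varying $A$ to $A^{1/2}(I+\epsilon H)A^{1/2}$, with $H$ symmetric, gives
$$
A^{1/2}J^{-1}(J-M)J^{-1}A^{1/2}=0.
$$
Since $\operatorname{diag}(1,\frac1{10},\frac1{10})\preceq K^{-1}$, we have $M\preceq(1+\eta)\Sigma^{-1}$ for some $0<\eta=O(\delta)$. Hence $J-M\succeq A-\eta J$. It follows that $Q=A^{1/2}J^{-1}A^{1/2}$ satisfies $Q^2\preceq\eta Q$. Thus $Q\preceq\eta I$, that is, $A\preceq\eta J$.

The same holds for $B$, so $P\preceq2\eta(\Sigma^{-1}+P)$. Therefore $\|P\|=O(\delta)$ in operator norm.

*Expansion at $P_*$.* Put $\Theta=P-P_*$, $D=K^{1/2}\Theta K^{1/2}$ and $\tilde M=K^{1/2}MK^{1/2}$. Then $J=K^{-1}+\Theta$ and $\|D\|=O(\delta)$. Since $K-KMK=\Gamma$,
$$
\begin{aligned}
n(\mathcal C_n-\mathcal C_*)&=\log\det(I+D)+\operatorname{Tr}\big(\tilde M((I+D)^{-1}-I)\big)\\
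&=\operatorname{Tr}(\Gamma\Theta)+\operatorname{Tr}\big((\tilde M-\tfrac12I)D^2\big)+O(\delta)\|D\|_F^2.
\end{aligned}\tag{11}
$$

Let $\lambda=(-\delta,1,1)^T$, viewed as a block column, so that $P_*\lambda=0$. The matrices $\Gamma$ and $\ell\lambda\lambda^T$ differ only in blocks $(1,2)$ and $(2,1)$, where $\Theta$ vanishes. Hence
$$
\operatorname{Tr}(\Gamma\Theta)=\ell\,\xi,\qquad\xi\triangleq\operatorname{Tr}(\lambda^TP\lambda)\ge0.
$$

Let $z$ denote the combined block $\{1,2\}$, and put $\mu=(1-|r|)/10$. We have $\tilde M=(1\oplus\frac1{10}\Omega)+O(\delta)$ and $\frac1{10}\Omega\succeq\mu I$. Up to an error $O(\delta)\|D\|_F^2$, the quadratic term in (11) is therefore at least
$$
\tfrac12\|D_{00}\|_F^2+\mu\|D_{0z}\|_F^2-\tfrac12\|D_{zz}\|_F^2\ \ge\ \tfrac\mu2\|D\|_F^2-\|D_{zz}\|_F^2.
$$

To bound the last term, note that $D_{zz}=\Omega^{1/2}(\Theta_{11}\oplus\Theta_{22})\Omega^{1/2}$ and $\Theta_{jj}=(P\lambda)_j+\delta\Theta_{j0}$ for $j=1,2$. Also $\|P\lambda\|_F^2\le\|P\|\,\xi$. Thus $\|D_{zz}\|_F^2=O(\delta)(\xi+\|D\|_F^2)$. Altogether, for small $\delta$,
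$$
n(\mathcal C_n-\mathcal C_*)\ge(\ell-O(\delta))\,\xi+\big(\tfrac\mu2-O(\delta)\big)\|D\|_F^2\ge0.\qquad ∎
$$

**Lemma 3.** *Let $\delta^2=2/k$, where $k$ is a sufficiently large integer. For all sufficiently small $t>0$, there are descriptions with $\mathcal C_1<\mathcal C_*$.*

*Proof.* All expectations refer to the Gaussian law of $(W,U_1,U_2)$. Write $T=(U_1,U_2)$ and $E=W-\mathbb E[W|T]$. Then $E\sim\mathcal N(0,K)$ is independent of $T$.

Let $\chi_j=\chi_j(S_j,U_j)$ be bounded, continuous and real, with $\mathbb E[\chi_j|S_j]=0$. For small $|\epsilon|$, multiply the $j$th test-channel density by $1+\epsilon\chi_j$. This preserves the source law and the long Markov chain. The joint density is multiplied by $L=(1+\epsilon\chi_1)(1+\epsilon\chi_2)$, and the posterior density of $W$ by $L/\mathbb E[L|T]$. Hence twice the mutual information changes by
$$
2\,\mathbb E\Big[L\log\frac{L}{\mathbb E[L|T]}\Big]-\mathbb E\big[(L-1)E^*K^{-1}E\big].
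$$
Keeping the old estimator shows that the distortion changes by at most $\mathbb E[(L-1)E^*ME]$.

Let $q$ be $E^*K^{-1}\Gamma K^{-1}E$ minus its mean. Adding the two changes and expanding gives
$$
\mathcal C_1-\mathcal C_*\le-\epsilon\,\mathbb E[(\chi_1+\chi_2)q]+\epsilon^2\mathcal Q+O(|\epsilon|^3),
$$
where
$$
\mathcal Q=\mathbb E\operatorname{Var}(\chi_1+\chi_2|T)-\mathbb E[\chi_1\chi_2q].
$$
The sign of $\epsilon$ can be chosen to make the linear term nonpositive, so it suffices to achieve $\mathcal Q<0$.

We may do this with polynomials satisfying $\mathbb E[\chi_j|S_j]=0$. Indeed, clipping them and subtracting the conditional means gives bounded continuous approximations in $L^4$, and $\mathcal Q$ is continuous in that norm.

For $|\alpha|=1$, take
$$
\chi_1=\operatorname{Re}\big(\alpha(S_1^k-U_1^k)\big),\qquad\chi_2=\operatorname{Re}\big(S_2^k-U_2^k\big).
$$
These have zero conditional mean, since rotation invariance of the noise gives $\mathbb E[U_j^k|S_j]=S_j^k$. Dropping functions of $T$ and using circular symmetry,
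$$
\mathbb E\operatorname{Var}(\chi_1+\chi_2|T)\le\tfrac12\,\mathbb E|\alpha S_1^k+S_2^k|^2. \tag{12}
$$

Two Gaussian integrations by parts in $E$, with $T$ fixed, give $\mathbb E[\chi_1\chi_2q]=\mathbb E\operatorname{Tr}(\Gamma\,\nabla_E^2(\chi_1\chi_2))$. The function $\chi_j$ depends on $E$ only through $a_j^*E$, and
$$
a_1^*\Gamma a_1=a_2^*\Gamma a_2=0,\qquad a_1^*\Gamma a_2=\nu\triangleq\delta^2(\omega-\ell).
$$
So only the cross term survives. The gradient of $\operatorname{Re}(\alpha s^k)$, viewed as a complex number, is $\overline{\alpha ks^{k-1}}$. Therefore
$$
\mathbb E[\chi_1\chi_2q]=2k^2\operatorname{Re}\big(\alpha\nu\,\mathbb E[S_1^{k-1}\bar S_2^{k-1}]\big). \tag{13}
$$

Wick's formula gives $\mathbb E[S_i^m\bar S_j^m]=m!\,(2a_i^*\Sigma a_j)^m$. As $t\to0$ we have $\Sigma\to K$, and
$$
a_j^*Ka_j=1+\delta^2,\qquad a_1^*Ka_2=\rho\triangleq1+\delta^2r.
$$
Thus (12) and (13) imply
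$$
\limsup_{t\to0}\mathcal Q\le2^kk!\,\Big((1+\delta^2)^k+\operatorname{Re}\big(\alpha\rho^{k-1}(\rho-k\nu)\big)\Big).
$$
Choose $\alpha$ so that the last term is $-|\rho|^{k-1}|\rho-k\nu|$. Since $\delta^2=2/k$, the expression in large parentheses tends, as $k\to\infty$, to
$$
e^2-e^{1.6}\,|1+2(\ell-\omega)|=e^{1.6}\big(e^{0.4}-|1.342-0.8i|\big).
$$
This is negative, because $e^{0.8}<2.23$ and $|1.342-0.8i|^2>2.44$. ∎

**Completion of the proof.** Fix $k$ large and then $t$ small, so that both lemmas apply. Quantize the descriptions of Lemma 3 along increasing finite partitions into rectangles that generate the Borel sets. Mutual information does not increase, and the errors converge by martingale convergence. We obtain finite-valued $U,V$ with $\mathcal C_1(U,V)<\mathcal C_*$, whose transition probabilities are positive and continuous in $\mathbf x$ and $\mathbf y$.

Replace $\mathbf Y$ by $\mathbf Y_\sigma=\mathbf Y+\sigma\mathbf G$, with $\mathbf G$ an independent standard normal vector. The pair $(\mathbf X,\mathbf Y_\sigma)$ is nonsingular. With the same transition probabilities, the cost is continuous at $\sigma=0$ by dominated convergence.

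On the other hand, any Gaussian descriptions of $(\mathbf X^n,\mathbf Y_\sigma^n)$ are also Gaussian descriptions of $(\mathbf X^n,\mathbf Y^n)$. Viewed this way, their mutual information is no larger, and their per-letter errors differ by $O(\sigma)$ uniformly. By Lemma 2, the new source has $\mathcal C_{\rm G}\ge\mathcal C_*-O(\sigma)$. The strict gap therefore persists for small $\sigma>0$.

Finally, the finite-alphabet Berger–Tung theorem [17, Ch. 12] states that, for $U-X-Y-V$, the rates $(I(X;U),I(Y;V|U))$ are achievable together with the distortions of any estimators based on $(U,V)$. Apply it to fine finite quantizations of the two sources, fed through the same transition probabilities. The rates and distortions converge as the quantization is refined, and Minkowski's inequality transfers the distortion bounds to the unquantized sources. This proves the operational claim. ∎

## Appendix C: Removal of the Regularity Assumptions

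We complete the proof of Theorem 4 in three steps.

First, let $f,g$ be bounded and supported in $[-L,L]$, with $\kappa>0$. Approximate them almost everywhere by uniformly bounded, positive, continuous functions on $[-L,L]$. The normalized joint and marginal densities converge boundedly on bounded sets, and $\log\kappa$ is bounded there. Hence $I(X;Y)$ and $\gamma$ converge.

Second, allow $\kappa\ge0$. Replace $c$ by $c+\epsilon xy$ with $\epsilon\downarrow0$. The density changes by a factor tending uniformly to one, and $\log(\kappa+\epsilon)\ge\log\kappa\in L^1$. The inequality again passes to the limit.

Third, for general $f,g$, let
$$
A_L=\{|X|\le L,\ f(X)\le L\},\qquad B_L=\{|Y|\le L,\ g(Y)\le L\}.
$$
The second step applies to the law conditioned on $A_L\cap B_L$. Its constant tends to $\gamma$ by dominated convergence, since $\log p(X,Y)$ and $\log\kappa(X,Y)$ are integrable. Conditioning on a function of $X$ and a function of $Y$ cannot increase their mutual information, so
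$$
\Pr(A_L\cap B_L)\,I(X;Y|A_L\cap B_L)\le I(X;Y|1_{A_L},1_{B_L})\le I(X;Y).
$$
Letting $L\to\infty$ finishes the proof. ∎
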